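\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={140mm,240mm},centering]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\zl}{\Z_\ell}
\newcommand{\ql}{\Q_\ell}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ol}{\overline}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
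\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{One-cycles on products of varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong integral Tate conjecture for one-cycles predicts that
$H^{2d-2}(X,\zl(d-1))$ is generated by classes of curves for every smooth
projective variety $X$ of dimension $d$ over a finite field. We prove that,
among varieties with vanishing first Betti number, the conjecture is stable
under products. The result is unconditional and holds over every finite field
and for every prime $\ell$ different from the characteristic. In particular
the conjecture is true for arbitrary products of K3 surfaces and Enriques
surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Let $F$ be a finite field of characteristic $p$ and let $\ell\neq p$ be a prime.
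A \emph{variety} will mean a smooth projective geometrically connected scheme
over a field. For a surface $S$ over $F$ the Kummer sequence gives an exact
sequence
\begin{equation}\label{eq.kummer}
0\to \Pic(S)\otimes\zl\to H^2(S,\zl(1))\to T_\ell\Br(S)\to 0 .
\end{equation}
The last term has no torsion. Hence the Tate conjecture for $S$, a statement
with rational coefficients, already implies that the whole of $H^2(S,\zl(1))$
is algebraic. For a variety $X$ of dimension $d$ over $F$ put
\[
Q(X)=\mathrm{Coker}\big(\CH_1(X)\otimes\zl\to H^{2d-2}(X,\zl(d-1))\big).
\]
Here the cohomology is that of $X$ itself, and not of
$\ol X=X\otimes_F\ol F$. The following extension of the Tate conjecture to
higher dimension is known as the strong integral Tate conjecture for one-cycles
(see \cite{CT}, \cite{CTK} and \cite[Conjecture 1.1]{TX}).

\begin{conj}\label{conj.tate}
For every variety $X$ over $F$ we have $Q(X)=0$.
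\end{conj}

By work of Saito \cite{Sa} and Colliot-Th\'el\`ene \cite{CT}, it implies the
local-global principle for zero-cycles on the generic fibre of any fibration
of $X$ over a curve.

Products are a natural test for Conjecture \ref{conj.tate}. Torsion in the
homology of the factors creates classes on the product which have no evident
geometric origin. Over the complex numbers such classes need not be algebraic:
Benoist and Ottem \cite{BO} showed that the integral Hodge conjecture for
one-cycles fails for the product of an Enriques surface and a very general
elliptic curve. Over a finite field we settle the problem of products when the
factors have trivial Albanese variety.

\begin{theo}\label{thm.intro} (Theorem \ref{thm.main})
Let $X_1,\dots,X_n$ be varieties over $F$ with $H^1(\ol X_i,\ql)=0$. Then the
projections induce an isomorphism
\[
Q(X_1\times\dots\times X_n)\xrightarrow{\ \simeq\ }
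Q(X_1)\oplus\dots\oplus Q(X_n).
\]
\end{theo}

No case of the Tate conjecture is assumed, there is no condition on the Galois
action, and $\ell=2$ is allowed.

\begin{coro}\label{cor.intro} (Corollary \ref{cor.surfaces})
Conjecture \ref{conj.tate} holds for every product of surfaces which have
$b_1=0$ and satisfy the Tate conjecture. In particular it holds for every
product of K3 surfaces and Enriques surfaces.
\end{coro}

We do not prove Conjecture \ref{conj.tate} in general. Our method also does not
reach the product of a surface with a curve of positive genus
(see Remark \ref{rem.limit}).
\medbreak

Let us recall the earlier work. Assuming the Tate conjecture for all surfaces,
Schoen \cite{Sch1} proved the analogue of Conjecture \ref{conj.tate} over
$\ol F$. Under the same assumption Scavia and Suzuki \cite{SS} proved
Conjecture \ref{conj.tate} for almost all $\ell$, if $p>2$ and $X$ lifts to the
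Witt vectors. Among the unconditional results are those of Parimala and Suresh
\cite{PS} on conic bundles over surfaces satisfying the Tate conjecture, of Tian
and Xu \cite{TX} on separably rationally connected fibrations over curves, and
of Scavia and Suzuki \cite{SS} on the cube of the Fermat cubic. The work closest
to ours is that of Colliot-Th\'el\`ene and Scavia \cite{CTS}. They treat the
product of a curve and a geometrically $\CH_0$-trivial surface, under conditions
on the Galois action which are not preserved by extension of the ground field.
\medbreak

We now outline the proof. It suffices to treat the ``mixed'' classes on
$S\times S$, where $S$ is a surface with $b_1=0$. The cycles we construct are
divisors on surfaces $Y\times Y$, where $Y$ runs through a linear system of
curves on $S$. For these surfaces the Tate conjecture is a theorem \cite{T}, so
every endomorphism of $H_1(\ol Y,\zl)$ commuting with Frobenius is algebraic.
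The task is to find a curve and an endomorphism which give a prescribed class
$\xi$.

In Section \ref{sec.reduction} we write $\xi$ as the image of the identity of a
Galois lattice $N$, under a morphism from $M=N\oplus N^\vee(1)$ to the homology
complex of $S$. Lifting this morphism to $H_1(\ol Y,\zl)$ amounts to splitting
an extension $0\to E\to W\to M\to 0$ of local systems on the space of smooth
curves. In Sections \ref{sec.lattices} and \ref{sec.monodromy} we show that the
geometric monodromy group is transitive on a suitable set of splittings. It is
essential to have transitivity, and not only finiteness of the number of orbits,
because the ground field may not be enlarged. It follows that one splitting is
fixed by an element of degree one in the arithmetic fundamental group, and the
projector onto $N$ then represents $\xi$. This element need not be the Frobenius
of a point. In Section \ref{sec.main} we perturb it so that the projector
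becomes a spectral projector. Such a projector survives small changes of the
operator, and the Chebotarev density theorem finishes the proof.

The idea of producing cycles over finite fields from monodromy and the density
theorem is due to Schoen \cite{Sch1}, \cite{Sch2}; see also \cite{SS}. The
module $E$ is the relative homology group which underlies the tube mapping of
Schnell \cite{Sn}. For $\ell=2$ we use Janssen's classification of vanishing
lattices \cite{J}.

\section{Reduction to the Square of a Surface}\label{sec.reduction}

\noindent
Let $G=\Gal(\ol F/F)$ and let $\phi\in G$ be the Frobenius. For a scheme $B$ we
write $D(B)=D^b_c(B,\zl)$. We use its usual enhancement, so that cones are
functorial, and tensor products of complexes are derived. For $K\in D(B)$ put
$H_i(K)=H^{-i}(K)$. For $K\in D(F)$ put
\[
h(K)=\Hom_{D(F)}(\zl(1)[2],K).
\]
This is a finitely generated $\zl$-module, and there is an exact sequence
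\begin{equation}\label{eq.HS}
0\to H^1(G,H_3(K)(-1))\to h(K)\to H_2(K)(-1)^G\to 0 .
\end{equation}

For a variety $f:X\to\Spec F$ of dimension $d$ let $C(X)=Rf_*\zl(d)[2d]$. This
complex is covariant in $X$ and satisfies the K\"unneth formula. Its homology
groups are denoted by $H_i(X)$, and we have $h(C(X))=H^{2d-2}(X,\zl(d-1))$. We
call a class in this group \emph{algebraic} if it comes from
$\CH_1(X)\otimes\zl$. Let $\tilde C(X)=\tau_{\le -1}C(X)$ be the fibre of the
trace map $C(X)\to\zl$. If $X_1$ and $X_2$ have rational points, then
\begin{equation}\label{eq.kunneth}
h(C(X_1\times X_2))=h(C(X_1))\oplus h(C(X_2))\oplus
h(\tilde C(X_1)\otimes\tilde C(X_2)).
\end{equation}
The last summand is the intersection of the kernels of the two pushforward
maps. We call its elements \emph{mixed classes}.

\begin{exam}
Let $p\neq 2=\ell$, let $X_2$ be an Enriques surface and let $F$ be sufficiently
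large. If $X_1$ is a K3 surface, the mixed classes form the group
$H^1(G,H_2(X_1)/2)\simeq(\Z/2)^{22}$. Products of a divisor and a zero-cycle of
degree zero give only the part coming from $\Pic(X_1)/2$. If $X_1$ is an
Enriques surface too, then $H_1(X_1)\otimes H_1(X_2)$ and
$\Tor(H_1(X_1),H_1(X_2))$ each contribute a group $\Z/2$ which is not reached by
product cycles.
\end{exam}

\begin{lem}\label{lem.reduction}
Suppose that over every finite field of characteristic $p$, and for every
surface $S$ with a rational point and with $H_1(S)$ finite, all mixed classes on
$S\times S$ are algebraic. Then Theorem \ref{thm.intro} holds.
\end{lem}

\begin{proof}
By induction we may assume that $n=2$ and that both factors have positive
dimension. Put $X=X_1\times X_2$. If $F'/F$ has degree prime to $\ell$,
restriction and corestriction exhibit the map in Theorem \ref{thm.intro} as a
retract of the same map over $F'$. So we may assume that $X$ contains a smooth
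complete intersection surface $S$ with a rational point. By \eqref{eq.kunneth}
it is enough to show that the mixed classes on $X_1\times X_2$ are algebraic.

By the weak Lefschetz theorem the cone of $\tilde C(S)\to\tilde C(X)$ has
homology only in degrees $\ge3$. Thus $H_1(S)$ is finite, and the cone of
$\tilde C(S)^{\otimes2}\to\tilde C(X)^{\otimes2}$ has homology only in degrees
$\ge4$. By \eqref{eq.HS} the first of the maps
\[
h(\tilde C(S)\otimes\tilde C(S))\to h(\tilde C(X)\otimes\tilde C(X))\to
h(\tilde C(X_1)\otimes\tilde C(X_2))
\]
is surjective. So is the second, because the projections $X\to X_i$ have
sections. Both maps are induced by morphisms of varieties, so they preserve
algebraic classes.
\end{proof}

From now on we fix a surface $S$ over $F$ with a rational point $x_0$, such that
$A=H_1(S)$ is finite. Put
\[
K=\tau_{\ge-2}\tilde C(S),\qquad a=\dim_{\F_\ell}A/\ell .
\]
The complex $K$ has homology $A$ in degree $1$ and $H_2(S)$ in degree $2$. The
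fibre of $\tilde C(S)^{\otimes2}\to K^{\otimes2}$ has homology only in degrees
$\ge4$. Hence \eqref{eq.HS} identifies the group of mixed classes on $S\times S$
with $h(K\otimes K)$.

A \emph{$G$-lattice} is a free $\zl$-module of finite rank with a continuous
action of $G$. Given a $G$-lattice $N$ and morphisms $\alpha_1:N[1]\to K$ and
$\alpha_2:N^\vee(1)[1]\to K$, we define $\alpha_1\cdot\alpha_2\in h(K\otimes K)$
as the composite
\[
\zl(1)[2]\to N[1]\otimes N^\vee(1)[1]
\xrightarrow{\ \alpha_1\otimes\alpha_2\ }K\otimes K,
\]
where the first map is given by the canonical element of $N\otimes N^\vee$.

\begin{lem}\label{lem.presentation}
Every $\xi\in h(K\otimes K)$ is of the form $\alpha_1\cdot\alpha_2$.
\end{lem}

\begin{proof}
Choose a smooth ample curve $Y$ on $S$ with a rational point, both defined over
a finite extension of $F$. The point splits $H_1(Y)[1]$ off $C(Y)$, and
$H_1(Y)\to A$ is surjective. Inducing to $G$, we get a $G$-lattice $N_0$ and a
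morphism $N_0[1]\to K$ which is surjective on $H_1$. Its cone is $E_0[2]$ for a
finitely generated $\zl$-module $E_0$ with an action of $G$. Thus $K$ is
represented by a complex $[E_0\to N_0]$ in homological degrees $2$ and $1$.

Let $e_1,\dots,e_k$ generate $E_0$, and choose $u>0$ such that $\phi^u$ acts
trivially on $A(-1)$. Let $E_1$ be the direct sum of $E_0$ and the free
$\zl$-module on symbols $y_{i,t}$ with $1\le i\le k$ and $0\le t<u$. Extend the
action of $G$ to $E_1$ by
\[
\phi\, y_{i,t}=y_{i,t+1}\quad(t<u-1),\qquad \phi\, y_{i,u-1}=y_{i,0}+e_i .
\]
For $x\in A(-1)$ we have $e_i\otimes x=(\phi^u-1)(y_{i,0}\otimes x)$. By
\eqref{eq.HS},
\[
h(E_j[2]\otimes K)=H^1(G,E_j\otimes A(-1))=(E_j\otimes A(-1))_G\qquad(j=0,1).
\]
Therefore the map $h(E_0[2]\otimes K)\to h(E_1[2]\otimes K)$ is zero.

Let $N$ be the pushout of $E_1\leftarrow E_0\to N_0$. It is an extension of
$E_1/E_0$ by $N_0$, hence a $G$-lattice, and $K$ is also represented by
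$[E_1\to N]$. We obtain a triangle
\[
N[1]\xrightarrow{\ \alpha_1\ }K\to E_1[2]\to
\]
whose second map factors through $E_0[2]$. It follows that $\xi$ lifts to an
element $\alpha_2$ of $h(N[1]\otimes K)=\Hom(N^\vee(1)[1],K)$. This means that
$\xi=\alpha_1\cdot\alpha_2$.
\end{proof}

\section{Vanishing Lattices}\label{sec.lattices}

\noindent
This section consists of linear algebra. We are given an exact sequence
\[
0\to E\to W\to M\to0
\]
of finitely generated $\zl$-modules with $M$ free of rank $r$, and an
alternating form $\pair{\,}{\,}:W\times W\to\zl$, which may be degenerate. If
$\ell=2$ we are also given a quadratic form $q:W/2\to\F_2$ whose polar form is
$\pair{\,}{\,}$ modulo $2$. If $\ell$ is odd, all conditions on $q$ are to be
ignored. Let $R$ be the radical of the form on $E/\ell$, and let $\rho$ be the
codimension of $R$ in $E/\ell$.

\begin{defi}
An element $e\in E$ is \emph{primitive} if $\pair eE=\zl$, that is, if its class
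in $E/\ell$ is not in $R$. It is \emph{admissible} if it is primitive and
$q(e)=1$. For $e\in E$ and $c\in\zl$ we define the transvection $t_e^c$ of $W$
by
\[
t_e^c(w)=w+c\pair we\,e .
\]
\end{defi}

Let $\Gamma$ be a closed group of automorphisms of $W$ preserving $E$, the
alternating form and $q$. We consider the condition:
\medbreak\noindent
$\mathbf{(V)}$: There is a $\Gamma$-orbit $\Delta\subset E$ of primitive
elements which generates $E$, and $\Gamma$ is topologically generated by the
$t^c_\delta$ with $\delta\in\Delta$ and $c\in\zl$.
\medbreak

Suppose that $\mathbf{(V)}$ holds and $\ell=2$. Since $t^1_\delta$ preserves
$q$, we have $q(\delta)=1$ for $\delta\in\Delta$. The image $\ol\Delta$ of
$\Delta$ makes $V=E/2$ a vanishing lattice over $\F_2$. This means that
$\ol\Delta$ generates $V$, is one orbit under the group generated by its
transvections, and contains two elements with pairing $1$. We need the following
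consequence of the classification of these objects.

\begin{theo}\label{thm.janssen} (Janssen \cite[\S4]{J})
Let $(V,\ol\Delta)$ be a vanishing lattice over $\F_2$ with radical $R$. Then
one of the following holds.
\begin{itemize}
\item[(1)] $\ol\Delta=V-R$.
\item[(2)] $\ol\Delta=\{v\in V-R\mid q'(v)=1\}$ for a quadratic form $q'$ whose
polar form is the given alternating form.
\item[(3)] There is a finite set $I$ such that $V/R$ is isomorphic to the space
of even subsets of $I$, with the intersection form, modulo its radical. Under
this isomorphism the elements of $\ol\Delta$ are represented by subsets with two
elements.
\end{itemize}
\end{theo}

In case (3) we say that $\Delta$ is \emph{of symmetric type}. The radical which
occurs there is zero or generated by $I$. In case (2) we have $q'=q$ in our
situation, because $q'-q$ is linear and vanishes on $\ol\Delta$. The next
proposition is an $\ell$-adic form of a result in \cite[\S2]{J}.

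\begin{prop}\label{prop.transvections}
Assume $\mathbf{(V)}$. If $\ell=2$, assume that $\Delta$ is not of symmetric
type. Then $t^c_e\in\Gamma$ for all admissible $e$ and all $c\in\zl$.
\end{prop}

\begin{proof}
Let $D$ be the set of primitive $e$ such that $t_e^c\in\Gamma$ for all $c$. It
contains $\Delta$ and is stable under $\Gamma$ and $\zl^\times$. Applying the
transvections along $e$ and $e'$ we see:
\begin{itemize}
\item[$(*)$] If $e,e'\in D$ and $\pair e{e'}$ is a unit, then $ce+c'e'\in D$
whenever $c$ or $c'$ is a unit.
\end{itemize}
Fix $f\in D$ and put $D_f=\{e\in D\mid\pair ef=1\}$. Since $f$ is primitive and
$\Delta$ generates $E$, this set contains a unit multiple of an element of
$\Delta$.

We first show that the span $E_f$ of $D_f$ is $E$. Let $\delta\in\Delta$, and
suppose that $\pair\delta e$ is a unit for some $e\in D_f$. By $(*)$ both
$\delta$ and $\delta+e$ lie in $D$, and one of them pairs to a unit with $f$.
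Hence $\delta\in E_f$. If there is no such $e$, then $t^c_\delta$ moves the
elements of $E_f$ by elements of $\ell E$. So $E_f+\ell E$ is stable under all
$t_\delta^c$, and hence under $\Gamma$. As it meets $\Delta$, it is equal to
$E$. Nakayama's lemma gives $E_f=E$.

Next let $e,e'\in D_f$ and $t\in\zl$. By $(*)$ the set $D_f$ is stable under
translation by $\zl f$. Choose $c$ such that $\pair e{e'+cf}=\pair e{e'}+c$ is a
unit. By $(*)$ we have $(1-t)e+t(e'+cf)\in D_f$, and therefore
\begin{equation}\label{eq.line}
(1-t)e+te'\in D_f .
\end{equation}
Fix $e_1\in D_f$ and put $\Sigma=\{e-e_1\mid e\in D_f\}$. This set generates the
orthogonal complement $f^\perp$ of $f$ in $E$. By \eqref{eq.line} it is stable
under scalars, and it contains $2x+y=2x-(-y)$ whenever it contains $x$ and $y$.
Hence $D_f$ is stable under translation by $2f^\perp$.

Now let $e$ be admissible. Choose $f\in\Delta$ such that $\pair ef$ is a unit,
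and scale $e$ so that $\pair ef=1$. If $\ell$ is odd, then $2f^\perp=f^\perp$
and so $e\in D_f$. If $\ell=2$, Theorem \ref{thm.janssen} gives
$\delta\in\Delta$ with $e\equiv\delta$ modulo $2E$. A unit multiple $\delta'$ of
$\delta$ lies in $D_f$, and $e-\delta'\in 2E\cap f^\perp=2f^\perp$. So again
$e\in D_f$.
\end{proof}

Fix an alternating form $b$ on $M$ and, if $\ell=2$, a quadratic form $q_M$ on
$M/2$ with polar form $b$. Let $\mathcal S$ be the set of linear sections
$s:M\to W$ with the following two properties:
\begin{itemize}
\item[(i)] the pullbacks of $\pair{\,}{\,}$ and $q$ under $s$ are $b$ and $q_M$;
\item[(ii)] the map $E\to\Hom(M,\zl)$, $e\mapsto\pair{s(-)}e$, is surjective.
\end{itemize}

\begin{prop}\label{prop.witt}
Keep the assumptions of Proposition \ref{prop.transvections}, and assume that
$\rho\ge4r+6$. Then $\mathcal S$ is not empty and $\Gamma$ acts transitively on
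it.
\end{prop}

\begin{proof}
The argument is modelled on the proof of Witt's extension theorem. Let
$m_1,\dots,m_r$ be a basis of $M$ and let $w_i\in W$ be lifts. The elements of
$E$ orthogonal to all $w_i$ form a direct summand of corank $\le r$. The form on
this summand has rank $\ge\rho-2r\ge2r+2$ modulo $\ell$. So the summand contains
mutually orthogonal pairs $e_i,f_i$ $(1\le i\le r)$ with $\pair{e_i}{f_i}=1$ and
$q(e_i)=q(f_i)=0$. Put
\[
s(m_i)=w_i+e_i+\sum_{j\ge i}c_{ij}f_j .
\]
Then $\pair{s(m_i)}{s(m_j)}=\pair{w_i}{w_j}-c_{ij}$ for $i<j$, and
$q(s(m_i))=q(w_i)+c_{ii}$. Hence (i) holds for suitable $c_{ij}$. Pairing with
the $f_j$ shows that (ii) holds. Thus $\mathcal S\neq\emptyset$.

For the transitivity we use the following remark.
\begin{itemize}
\item[$(**)$] Let $\mathcal A\subset E/\ell$ be an affine subspace of
codimension $\le r+1$ and let $v\in E/\ell$. Then there is $e\in\mathcal A$ with
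$e\notin R$, $e-v\notin R$ and $q(e)=1$.
\end{itemize}
Indeed, the form has rank $\ge4$ on the direction of $\mathcal A$. So the first
two conditions exclude a proportion at most $2\ell^{-4}\le1/8$ of $\mathcal A$.
For $\ell=2$ the function $q$ is a non-constant polynomial of degree two on
$\mathcal A$, so it takes the value $1$ on at least a quarter of $\mathcal A$.

Let $s,s'\in\mathcal S$ agree on $m_1,\dots,m_{k-1}$. Put $x=s(m_k)$ and
$x'=s'(m_k)$. By induction it is enough to move $x$ to $x'$ by an element of
$\Gamma$ which fixes $s(m_1),\dots,s(m_{k-1})$. Let $E'\subset E$ be the
orthogonal complement of these $k-1$ vectors. By (i) we have $x'-x\in E'$. By
(ii) it is a direct summand of corank $k-1$, and the linear forms
$\lambda=\pair x-$ and $\lambda'=\pair{x'}-$ are non-zero on $E'/\ell$.

If $e\in E'$ is admissible and $\lambda(e)$ is a unit, a transvection along $e$
moves $x$ to $x+e$. It lies in $\Gamma$ by Proposition
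\ref{prop.transvections}, and it fixes the first $k-1$ vectors. We have
\[
\pair{x+e}{x'}=\pair x{x'}-\lambda'(e).
\]
The affine hyperplanes $\lambda=0$ and $\lambda'=\pair x{x'}$ cover $E'/\ell$
only if $\ell=2$, $\lambda=\lambda'$ on $E'/2$, and $\pair x{x'}$ is odd. In
that case $(**)$ allows us to make one move as above, after which $\pair x{x'}$
is even. So we may assume that the two hyperplanes do not cover $E'/\ell$.

Fix a point outside both hyperplanes. Apply $(**)$ with $v=x'-x$ to the affine
subspace of $E'/\ell$ on which $\lambda$ and $\lambda'$ take the same values as
at this point. We get an admissible $e\in E'$ such that $\lambda(e)$ and
$\pair{x+e}{x'}$ are units and $e'=x'-x-e$ is primitive. Then $\pair{x+e}{e'}$
is a unit. From $q(x+e)=q(x)=q(x')$ we deduce $q(e')=1$. So a transvection along
$e$, followed by a transvection along $e'$, moves $x$ to $x'$.
\end{proof}

\section{Monodromy of Curves on a Surface}\label{sec.monodromy}

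\noindent
We return to the surface $S$. Fix a $G$-lattice $M$ of rank $r$ and a morphism
$\alpha:M[1]\to K$. We attach to $\alpha$ a local system to which the results of
Section \ref{sec.lattices} apply.

Let $S'\to S$ be the blow-up of $x_0$ and let $Z$ be the exceptional curve. Let
$K_S$ be a canonical divisor and $H$ a very ample divisor on $S$. We use the
same letters for their pullbacks to $S'$. For a sufficiently large integer $m$
put
\[
L=K_S+2mH-Z .
\]
Then $L$ is very ample, $L\cdot Z=1$, and $K_{S'}+L=2(K_S+mH)$. Some member of
$P=|L|$ has a node. Hence the singular members form a geometrically irreducible
hypersurface, its general point is a curve with one node and no other
singularity, and a general line in $P$ is a Lefschetz pencil
\cite[XVII, \S3]{SGA7}. Let $B\subset P$ be the complement of this hypersurface
and let $f:\cY\to B$ be the universal curve. Put
\[
T=R^1f_*\zl(1),\qquad \pi=\pi_1(B),\qquad \ol\pi=\pi_1(\ol B).
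\]
The base point is a geometric generic point, and we identify lisse sheaves with
their stalks there. The cup product is a perfect alternating form
$T\times T\to\zl(1)$. When only $\ol\pi$ is involved we identify $\zl(1)$ with
$\zl$.

The curve $Z$ cuts out a section of $f$. The trace map and the restriction to
this section give a morphism
\[
Rf_*\zl(1)[2]\to\zl\oplus\zl(1)[2]
\]
with fibre $T[1]$. In the same way the trace map and the intersection with $Z$
give a morphism $C(S')\to\zl\oplus\zl(1)[2]$, whose fibre maps isomorphically
onto $\tilde C(S)$. These two morphisms are compatible with the Gysin map
$Rf_*\zl(1)[2]\to C(S')_B$, because the curves meet $Z$ transversally. Passing
to fibres we obtain
\begin{equation}\label{eq.i}
i:T[1]\to\tilde C(S)_B\to K_B .
\end{equation}
The first arrow has the same cone as the Gysin map. On $H_1$ the morphism $i$
induces the natural map $T\to A$, which is surjective by the weak Lefschetz
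theorem. Hence the cone of $i$ is $E[2]$ for a lisse sheaf $E$, and the stalk of
$E$ at a curve $Y$ is $H^2(\ol{S'}-\ol Y,\zl(2))$.

Define a lisse sheaf $W$ by the triangle
\begin{equation}\label{eq.W}
W[1]\to T[1]\oplus M[1]\xrightarrow{\ (i,\alpha)\ }K_B\to .
\end{equation}
It comes with a map $J:W\to T$ and an exact sequence $0\to E\to W\to M\to0$, and
$T/J(E)=A$. We give $W$ the alternating form pulled back from $T$.

If $\ell=2$, then $p\ne2$, and $K_S+mH$ restricts to a theta characteristic
$\theta$ on the generic curve. By Mumford \cite{M},
\[
\eta\mapsto h^0(\theta\otimes\eta)+h^0(\theta) \pmod 2
\]
is a quadratic form on the group $T/2$ of $2$-torsion line bundles, and its
polar form is the cup product. It is invariant under $\pi$, since $\theta$ is
defined over the function field of $B$. We let $q$ be its pullback to $W/2$.

Let $\Gamma$ be the image of $\ol\pi$ in the automorphism group of $W$.

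\begin{theo}\label{thm.monodromy}
For $m$ sufficiently large the following hold.
\begin{itemize}
\item[(1)] $\rho\ge4r+6$.
\item[(2)] The group $\Gamma$ satisfies $\mathbf{(V)}$.
\item[(3)] If $\ell=2$, the orbit $\Delta$ is not of symmetric type.
\item[(4)] The image of $\ol\pi$ in $\Sp(T)$ is open.
\end{itemize}
\end{theo}

In the rest of this section we work over $\ol F$. Let $V_0\subset T/\ell$ be the
image of $E$. It has codimension $a$. So $\rho\ge\mathrm{rank}(T)-2a$, and (1)
follows because the genus of the curves tends to infinity with $m$. For the
other assertions we need three lemmas.

\begin{lem}\label{lem.PL}
There is $e_0\in E$ such that an inertia group at the generic point of $P-B$ has
image $\{t^c_{e_0}\mid c\in\zl\}$ in $\Gamma$. The element $J(e_0)$ is a
vanishing cycle.
\end{lem}

\begin{proof}
Work over the strict henselization of $P$ at this point. The total space of the
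family of curves is regular, and the special fibre has one node. The special
fibre does not contain $Z$, since containing $Z$ is a condition of codimension
two. So the section and the Gysin map extend, and the constructions above give
complexes on the whole trait with generic fibres $T$, $E$ and $W$. The complexes
$K$ and $M$ are constant. Hence the maps $E\to W\to T$ induce isomorphisms on
vanishing cycles. These form a free $\zl$-module $\Phi$ of rank one with trivial
action of inertia.

For $\tau$ in the inertia group, the endomorphism $\tau-1$ of the generic fibre
is the canonical map to $\Phi$ followed by the variation $\mathrm{Var}(\tau)$,
and both maps are functorial \cite[XIII, 1.4]{SGA7}. Thus on $W$ it is the
composite
\[
W\xrightarrow{\ J\ }T\to\Phi\xrightarrow{\ \mathrm{Var}(\tau)\ }E\subset W .
\]
As inertia acts trivially on $\Phi$, the map $\tau\mapsto\mathrm{Var}(\tau)$ is
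a homomorphism to the pro-$\ell$ group $\Hom(\Phi,E)$. So it factors through the
tame character $t_\ell$. By the Picard--Lefschetz formula \cite[XV, \S3]{SGA7}
we may identify $\Phi$ with $\zl$ so that $T\to\Phi$ is the pairing with a
vanishing cycle $\delta$, and $J\circ\mathrm{Var}(\tau)$ sends $1$ to
$\pm t_\ell(\tau)\delta$. The lemma follows.
\end{proof}

Put $\Delta=\Gamma e_0$. Since $P$ is simply connected, purity of the branch
locus shows that $\Gamma$ is topologically generated by the transvections along
the elements of $\Delta$.

\begin{lem}\label{lem.degenerate}
There are a finite set $\mathcal N$ with more than $a+2$ elements and pairwise
orthogonal elements $e_\nu\in\zl^\times\Delta$ $(\nu\in\mathcal N)$ with the
following property. The kernel of the map
\[
\F_\ell^{\mathcal N}\to T/\ell,\qquad (c_\nu)\mapsto\sum c_\nu J(e_\nu),
\]
has dimension $2$, and each of its non-zero elements has more than $2a+4$
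non-zero coordinates.
\end{lem}

\begin{proof}
Fix $k$ with $k^2(H\cdot H)>2a+4$, and let $m$ be large compared with $k$. Take
general members $Y_1\in|L-2kH|$ and $Y_2,Y_3\in|kH|$. Their sum $Y_0\in P$ is a
nodal curve with three smooth components, any two of which meet in more than
$2a+4$ points. Let $\mathcal N$ be the set of nodes. This is the set of edges of
the dual graph of $Y_0$, which we orient.

Over the strict henselization of $P$ at $Y_0$, the family has an equation
$xy=f_\nu$ near the node $\nu$. Up to a scalar, the differential of $f_\nu$ is
the evaluation of sections at $\nu$. As $L$ is very ample, these differentials
are non-zero and pairwise non-proportional. Hence $f_\nu=0$ is a branch of $P-B$
at whose generic point only the node $\nu$ persists. The inertia group of this
branch acts on $T$ by the transvections along the vanishing cycle $\delta_\nu$
of $\nu$. By Lemma \ref{lem.PL} we have $\delta_\nu=J(e_\nu)$ for some
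$e_\nu\in\zl^\times\Delta$.

The first cohomology of the dual graph maps to an isotropic submodule of $T$,
and this map is injective modulo $\ell$. It sends the class of the edge $\nu$ to
$\pm\delta_\nu$, and we choose the signs to be positive. So the $e_\nu$ are
pairwise orthogonal, and the kernel in question is the space of coboundaries of
the graph. This space has dimension $2$. A non-zero coboundary is non-zero on
all edges joining some pair of vertices.
\end{proof}

The elements $J(e_\nu)$ span a subspace of $T/\ell$ of dimension greater than
$a=\dim V_0^\perp$. So some $e_\nu$ is primitive, and hence all elements of
$\Delta$ are primitive.

\begin{lem}\label{lem.generate}
The orbit $\Delta$ generates $E$.
\end{lem}

\begin{proof}
Take a general line $\PP^1\subset P$. Let $U\subset S'\times\PP^1$ be the
complement of the corresponding family of curves, with projection
$u:U\to\PP^1$. Put $\mathcal F=R^2u_!\F_\ell$. Over $\PP^1\cap B$ this sheaf is
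dual to $E/\ell$, by Poincar\'e duality on the fibres. The fibres of $u$ are
smooth affine surfaces, so $R^ju_!\F_\ell=0$ for $j<2$. Since $U$ is a smooth
affine threefold, we get
\begin{equation}\label{eq.nosection}
H^0(\PP^1,\mathcal F)=H^2_c(U,\F_\ell)=0 .
\end{equation}

Let $x$ be a point of $\PP^1$ outside $B$. The line meets the smooth locus of
$P-B$ transversally at $x$. By Abhyankar's lemma the image in $\Gamma$ of the
inertia group at $x$ is conjugate to the group in Lemma \ref{lem.PL} (compare
\cite[\S5]{D}). As $e_0$ is primitive, this group acts non-trivially on
$E/\ell$. On the other hand, the vanishing cycles of $Ru_!\F_\ell$ at $x$ are
concentrated in degree $2$ and have dimension one. So $\mathcal F_x$ injects
into the geometric generic stalk with cokernel of dimension $\le1$. It follows
that $\mathcal F_x$ is the full space of inertia invariants. By
\eqref{eq.nosection}, no non-zero linear form on $E/\ell$ is invariant under
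$\pi_1(\PP^1\cap B)$.

A linear form on $E/\ell$ which vanishes on $\Delta$ is fixed by all
transvections along $\Delta$, and hence by $\Gamma$. Therefore it is zero, and
Nakayama's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.monodromy}]
Assertions (1) and (2) have been shown above. For (3), suppose that $\ell=2$ and
that $\Delta$ is of symmetric type. Let $\Lambda\subset\F_2^{\mathcal N}$ be the
space of linear relations between the classes of the $e_\nu$ in
\[
(E/2)/R=V_0/(V_0\cap V_0^\perp).
\]
It contains the plane $\Lambda_0$ of Lemma \ref{lem.degenerate}, and
$\dim\Lambda\le a+2$.

Represent each $e_\nu$ by a subset of $I$ with two elements. By orthogonality,
any two of these subsets are equal or disjoint. So $\Lambda$ is spanned by
vectors with exactly two non-zero coordinates, together with at most one further
vector coming from the class of $I$. We need at most $a+2$ vectors of the first
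kind, and they involve at most $2a+4$ coordinates. After these coordinates are
deleted, the image of $\Lambda$ has dimension $\le1$. But the deletion is
injective on $\Lambda_0$ by Lemma \ref{lem.degenerate}. This contradiction
proves (3).

Now Proposition \ref{prop.transvections} applies. The admissible elements form a
non-empty open subset of $E$, and $J(E)$ is open in $T$ because $A$ is finite.
So the Lie algebra of the image of $\ol\pi$ in $\Sp(T)$ contains the
endomorphisms $\pair-x\,x$ for all $x$ in a non-empty open subset of $T$. These
span $\mathfrak{sp}(T\otimes\ql)$, which proves (4).
\end{proof}

\section{Main Theorem}\label{sec.main}

\noindent
We can now construct the cycles.

\begin{theo}\label{thm.main}
Let $X_1,\dots,X_n$ be varieties over a finite field $F$, and let $\ell$ be a
prime invertible in $F$. Assume that $H^1(\ol X_i,\ql)=0$ for all $i$. Then the
map
\[
Q(X_1\times\dots\times X_n)\to Q(X_1)\oplus\dots\oplus Q(X_n)
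\]
induced by the projections is an isomorphism.
\end{theo}

By Lemma \ref{lem.reduction} we have to show that every
$\xi\in h(K\otimes K)$ is algebraic. Write $\xi=\alpha_1\cdot\alpha_2$ as in
Lemma \ref{lem.presentation}, and put
\[
M=N\oplus N^\vee(1),\qquad \alpha=(\alpha_1,\alpha_2):M[1]\to K .
\]
We apply Section \ref{sec.monodromy} to $\alpha$ and keep its notation. We
identify $T\otimes T(-1)$ with $\End(T)$ by sending $x\otimes y$ to
$\pair-y\,x$. Then \eqref{eq.i} gives a morphism in $D(B)$
\[
\iota=i\otimes i:\End(T)(1)[2]\to(K\otimes K)_B .
\]
Suppose that $\Spec\Omega\to B$ is a point with values in a field, and that
$z\in\End(T)$ is fixed by the Galois group of $\Omega$. Then we obtain a
morphism $\iota(z):\zl(1)[2]\to K\otimes K$ over $\Omega$.

\begin{lem}\label{lem.algebraic}
Let $y\in B$ be a closed point, and let $z\in\End(T)$ commute with a Frobenius
element at $y$. Then the corestriction of $\iota(z)$ from $F(y)$ to $F$ is an
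algebraic class in $h(K\otimes K)$.
\end{lem}

\begin{proof}
Let $Y$ be the curve over $F(y)$ given by $y$. By the construction of $i$, the
mixed class $\iota(z)$ is the pushforward of an element of
$H^2(Y\times Y,\zl(1))$. The Tate conjecture holds for $Y\times Y$ by \cite{T}.
So this element is algebraic by \eqref{eq.kummer}. Pushforward and corestriction
preserve algebraic classes.
\end{proof}

The next proposition solves our problem at a point of $B$ which is not closed.

\begin{prop}\label{prop.projector}
There are an algebraic extension $\Omega$ of the function field of $B$ and an
idempotent $z\in\End(T)$ with the following properties.
\begin{itemize}
\item[(1)] The absolute Galois group of $\Omega$ is topologically generated by
an element $g$ which maps to $\phi\in G$.
\item[(2)] There is a $g$-stable decomposition $T=T_+\oplus T_-\oplus T_0$,
where $T_+$ and $T_-$ are isotropic and dual to each other, and $T_0$ is
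orthogonal to both. The idempotent $z$ is the projection onto $T_+$.
\item[(3)] The class $\iota(z)$ is the restriction of $\xi$ to $\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
Equip $M$ with the forms
\[
b\big((n,\lambda),(n',\lambda')\big)=\lambda'(n)-\lambda(n')\in\zl(1),\qquad
q_M(n,\lambda)=\lambda(n)\bmod2 .
\]
These are compatible with the action of $\pi$, and so are the forms on $W$.
Hence $\pi$ acts by $s\mapsto gsg^{-1}$ on the set $\mathcal S$ of Section
\ref{sec.lattices}. By Theorem \ref{thm.monodromy} and Proposition
\ref{prop.witt}, this set is not empty and $\ol\pi$ acts transitively on it.
Choose $s\in\mathcal S$. Its stabilizer maps onto $\pi/\ol\pi=G$. So the
absolute Galois group of the function field of $B$ contains an element $g$ which
fixes $s$ and maps to $\phi$. Let $\Omega$ be the fixed field of $g$.

Over $\Omega$ the map $j=J\circ s:M\to T$ is equivariant, and it preserves the
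alternating forms. Since $b$ is perfect, we get the decomposition in (2) by
putting
\[
T_+=j(N),\qquad T_-=j(N^\vee(1)),\qquad T_0=j(M)^\perp .
\]
The projection $z$ onto $T_+$ is the image under $j\otimes j$ of the canonical
element of $N\otimes N^\vee$.

The composite of the two arrows in \eqref{eq.W} is zero. Composing it with $s$
gives $i\circ j[1]=-\alpha$ over $\Omega$. Therefore
$\iota(z)=(-\alpha_1)\cdot(-\alpha_2)=\xi$ over $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The algebraic classes form a $\zl$-submodule of the finitely generated module
$h(K\otimes K)$. Let $\beta:h(K\otimes K)\to\ql/\zl$ be a $\zl$-linear map which
vanishes on this submodule. It suffices to prove that $\beta(\xi)=0$.

By duality for the Galois cohomology of $F$, there is an integer $e$ such that
$\beta$ is given by composition with a morphism
\[
K\otimes K\to\Z/\ell^e(1)[3],
\]
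followed by the evaluation of a class in $H^1(F,\Z/\ell^e)$ at $\phi$. Composing
this morphism with $\iota$ we obtain a class in
\[
H^1\big(B,\Hom(\End(T),\Z/\ell^e)\big)
=H^1\big(\pi,\Hom(\End(T),\Z/\ell^e)\big).
\]
Let $c$ be a continuous cocycle representing it. Take $g$ and $z$ as in
Proposition \ref{prop.projector}, and denote the image of $g$ in $\pi$ by the
same letter. By (1) and (3) of that proposition we have
\begin{equation}\label{eq.value}
c(g)(z)=\beta(\xi).
\end{equation}
Now let $g'\in\pi$ be a Frobenius element at a closed point $y$ of $B$, and let
$z'\in\End(T)$ commute with $g'$. The corestriction
$H^1(F(y),\Z/\ell^e)\to H^1(F,\Z/\ell^e)$ preserves the value at Frobenius. So
$c(g')(z')$ is the value of $\beta$ on the corestriction of $\iota(z')$. By
Lemma \ref{lem.algebraic} we get
\begin{equation}\label{eq.zero}
c(g')(z')=0 .
\end{equation}

It remains to approximate $(g,z)$ by such a pair $(g',z')$. Since $c$ takes
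values in a finite group, there is an open subgroup $\pi_0\subset\pi$ such that
$c$ is constant on $g\pi_0$. By Theorem \ref{thm.monodromy}(4) the image of
$\pi_0\cap\ol\pi$ in $\Sp(T)$ is open. Hence for every $\epsilon\in\zl^\times$
sufficiently close to $1$ there is $\gamma\in\pi_0\cap\ol\pi$ which acts on
$T_+$, $T_-$ and $T_0$ by the scalars $\epsilon$, $\epsilon^{-1}$ and $1$. The
element $g\gamma$ commutes with $z$. Avoiding finitely many values of
$\epsilon$, we may assume that its characteristic polynomials on $T_+$ and on
$T_-\oplus T_0$ are coprime in $\ql[t]$.

A factorization of a monic polynomial into coprime monic factors extends
continuously to all nearby polynomials, by Hensel's lemma. The associated
projector of an operator varies continuously with it. So there is an open
neighbourhood $\mathcal U\subset g\pi_0$ of $g\gamma$ such that every
$g'\in\mathcal U$ commutes with an idempotent
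\[
z'\in z+\ell^e\End(T).
\]
By the Chebotarev density theorem, $\mathcal U$ contains a Frobenius element
$g'$ at a closed point of $B$. For this element \eqref{eq.value} and
\eqref{eq.zero} give
\[
\beta(\xi)=c(g)(z)=c(g')(z')=0 .
\qedhere
\]
\end{proof}

\begin{rem}\label{rem.limit}
The hypothesis on the first Betti number is essential for the perturbation by
$\gamma$. If $H_1(S)$ is infinite, then $T\otimes\ql$ has a geometrically
constant summand, and the geometric monodromy cannot move the eigenvalues on it.
This is why the proof says nothing about the products of a curve and a surface
studied in \cite{CTS}.
\end{rem}

\section{Application to Products of Surfaces and to Zero-Cycles}

\noindent
We first deduce the cases of Conjecture \ref{conj.tate} announced in the
introduction.

\begin{coro}\label{cor.surfaces}
Let $S_1,\dots,S_n$ be surfaces over $F$ with $b_1=0$ which satisfy the Tate
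conjecture. Put $X=S_1\times\dots\times S_n$. Then the cycle map
\[
\CH_1(X)\otimes\zl\to H^{4n-2}(X,\zl(2n-1))
\]
is surjective for every $\ell\ne p$. This applies if each $S_i$ is a K3 surface
or an Enriques surface.
\end{coro}

\begin{proof}
By \eqref{eq.kummer} we have $Q(S_i)=0$, so the first assertion follows from
Theorem \ref{thm.main}. An Enriques surface satisfies the Tate conjecture
because its geometric Picard number equals $b_2$. For K3 surfaces see
\cite{MP}, \cite{KMP} and the work cited there.
\end{proof}

Separably rationally connected varieties may be added as further factors. Such a
variety $X$ has $b_1=0$, and $Q(X)=0$ by \cite[Theorem 1.3]{TX} applied to
$X\times\PP^1$.

Finally we record the consequence for zero-cycles over a global field.

\begin{coro}
Let $X$ be as in Corollary \ref{cor.surfaces}. Let $X\to\PP^1_F$ be a dominant
morphism whose generic fibre $V$ is a variety over $k=F(t)$, and put
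$d=\dim V$. For each place $v$ of $k$ let $z_v$ be a zero-cycle on $V_{k_v}$.
Assume that the family $(z_v)$ is orthogonal to $\Br(V)\{\ell\}$ under the
Brauer--Manin pairing. Then for every $e>0$ there is a zero-cycle on $V$ which,
for all $v$, has the same class as $z_v$ in
$H^{2d}(V_{k_v},\mu_{\ell^e}^{\otimes d})$.
\end{coro}

\begin{proof}
By \cite[Proposition 3.2]{CT} this conclusion holds whenever the total space $X$
satisfies $Q(X)=0$.
\end{proof}

\end{document}
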